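# A short proof of the entropy formula for saturated sets of amenable group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Tian and Zhou computed the Bowen entropy of saturated sets for actions of countable amenable groups with the specification and uniform separation properties. We give a short proof of their theorem under the same hypotheses. It glues together orbit pieces sampled independently from invariant measures. It needs no tiling theorem, no ergodic theorem and no entropy density of ergodic measures.

## 1. Introduction

Throughout, $(X,G)$ is a continuous action of a countably infinite amenable group $G$ on a compact metric space $(X,\rho)$. We write $M(X)$, $M(X,G)$ and $E(X,G)$ for the Borel probability measures, the invariant ones and the ergodic ones, with the weak$^*$ topology.

The empirical measure of $x\in X$ on a finite set $F\subset G$ is $\mathcal E_F(x)=|F|^{-1}\sum_{g\in F}\delta_{gx}$. Given a Følner sequence $\mathcal F=\{F_n\}$, let $V(x,\mathcal F)$ be the set of limit points of $\{\mathcal E_{F_n}(x)\}$. The *saturated set* of $K\subset M(X,G)$ is
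$$G_K(\mathcal F)=\{x\in X\mid V(x,\mathcal F)=K\}.$$

For a single map, Bowen [1] found the entropy of this set when $K$ consists of one ergodic measure. Sigmund [19] showed that, under specification, it is non-empty for every non-empty closed connected $K$. Pfister and Sullivan [17] introduced uniform separation and computed its entropy. For amenable groups, Zhang [21] treated sets of generic points. Ren, Tian and Zhou then proved the following theorem and applied it to multifractal analysis.

**Theorem 1.1** ([18, Theorem 1.1]). *Suppose that $(X,G)$ has the specification and uniform separation properties, and that the Følner sequence $\mathcal F=\{F_n\}$ satisfies*
$$|F_n|/\log n\to\infty. \tag{1.1}$$
*Then every non-empty closed connected set $K\subset M(X,G)$ satisfies*
$$h^B_{top}(G_K(\mathcal F),\mathcal F)=\inf\{h_\mu(X,G)\mid \mu\in K\}.$$

The proof in [18] glues orbit pieces each of which already has the right statistics. These pieces are supplied by ergodic measures on the members of a tempered Følner sequence. Fitting them together takes the quasi-tilings of Ornstein and Weiss [16], placed inside the congruent tilings of Downarowicz, Huczek and Zhang [8]. Reaching non-ergodic measures takes entropy density, which is proved by a second gluing construction. Quasi-tilings and exact tilings also underlie recent constructions such as [22].

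We ask only that each piece have the right statistics *in expectation*. If $x$ is sampled from an invariant measure $\mu$, then $\mathcal E_S(x)$ has mean $\mu$ for every finite set $S$. Moreover, the orbit of $x$ on $S$ carries on average nearly $|S|h_\mu(X,G)$ units of information, or more (Proposition 3.3). Neither fact requires $\mu$ to be ergodic or $S$ to be almost invariant. So the pieces may have any shape and may be cut freely, and the elementary Lemma 2.2 replaces both tiling theorems. The law of large numbers then gives the limit measures and the entropy bound together.

Beyond basic measure theory and entropy theory, we quote three standard results: McDiarmid's inequality, Shearer's inequality, and the ergodic decomposition of entropy. The last is used in [18] as well.

*Remark 1.2.* Several ingredients are borrowed.

- The upper bound and the chain of measures in Section 5 follow [17, 18]. Lemma 2.3 is Misiurewicz's argument [14], run with Shearer's inequality as in [7, 15].
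- Covering $F_n$ by two consecutive levels of bricks comes from [18, 21].
- The smallest-label rule in Lemma 2.2 is a familiar device from randomized algorithms [3, 5]. Related random tilings, whose tiles need not be Følner, appear in [9].
- Lemma 3.2 is an integrated form of the Brin–Katok comparison of Bowen balls with Hamming balls [2].
- Estimating saturated sets by non-stationary measures is classical in symbolic spaces [4]. Proposition 5.4 is the entropy distribution principle [20].

*Remark 1.3.* We use (1.1) for both inequalities in Theorem 1.1, whereas [18] uses it only for the upper bound. As in [18], $\mathcal F$ need not be tempered or increasing.

Section 2 contains the definitions and three short lemmas. Section 3 converts uniform separation into an estimate for measures of Bowen balls. Sections 4 and 5 prove the upper and lower bounds.

## 2. Preliminaries

Let $F(G)$ be the collection of non-empty finite subsets of $G$. A sequence $\{F_n\}\subset F(G)$ is *Følner* if $|SF_n\triangle F_n|/|F_n|\to0$ for every $S\in F(G)$. From now on $\mathcal F=\{F_n\}$ is a Følner sequence satisfying (1.1).

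### 2.1. Metrics on $X$ and $M(X)$

For $F\in F(G)$ put
$$\rho_F(x,y)=\max_{g\in F}\rho(gx,gy),\qquad B_F(x,\varepsilon)=\{y\mid\rho_F(x,y)<\varepsilon\}.$$
Write $\langle\varphi,\mu\rangle=\int\varphi\,d\mu$. Fix a dense sequence $\{\varphi_j\}$ in $C(X,[0,1])$ and metrize $M(X)$ by
$$D(\mu,\nu)=\sum_{j\ge1}2^{-j}|\langle\varphi_j,\mu\rangle-\langle\varphi_j,\nu\rangle|.$$
The open balls $\mathcal B(\mu,r)$ of this metric are convex.

### 2.2. A law of large numbers

Let $\xi$ be a measurable function of $m$ independent random variables, and suppose that changing any one of them changes $\xi$ by at most $q$. McDiarmid's inequality [13] states that
$$\mathbb P(|\xi-\mathbb E\xi|\ge t)\le2\exp\big(-2t^2/(mq^2)\big)\qquad(t>0).$$

**Lemma 2.1.** *Let $\xi_n$ be a function of at most $q_n|F_n|$ independent random variables, each of which can change it by at most $q_n$. If $|F_n|/(q_n^3\log n)\to\infty$, then $(\xi_n-\mathbb E\xi_n)/|F_n|\to0$ almost surely.*

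*Proof.* For fixed $t>0$ and large $n$,
$$\mathbb P(|\xi_n-\mathbb E\xi_n|\ge t|F_n|)\le2\exp(-2t^2|F_n|/q_n^3)\le 2n^{-2}.$$
Apply the Borel–Cantelli lemma. ∎

### 2.3. Bricks in amenable groups

Let $L\in F(G)$ satisfy $e\in L=L^{-1}$. A family of subsets of $G$ is *$L$-apart* if $LT\cap T'=\emptyset$ for any two distinct members $T,T'$. Its members are then pairwise disjoint.

**Lemma 2.2.** *For every $A\in F(G)$ there is an $L$-apart family of non-empty sets, each contained in a right translate of $A$, whose union $W$ satisfies*
$$\lim_{n\to\infty}\frac{|F_n\cap W|}{|F_n|}=\frac{|A|}{|LA|}.$$

*Proof.* Give the elements of $G$ independent uniform labels in $[0,1]$. Order $G$ by label, breaking ties by a fixed enumeration. Let $c(g)$ be the first element of the finite set $(LA)^{-1}g=\{c\mid g\in LAc\}$. Our family consists of the non-empty sets among
$$T_c=\{g\in Ac\mid c(g)=c\},\qquad c\in G.$$
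If $g\in T_c$, $g'\in T_{c'}$ and $g'\in Lg$, then $g'\in LAc$ and $g\in LAc'$. So neither of $c,c'$ strictly precedes the other, and $c=c'$. Hence the family is $L$-apart.

We have $g\in W$ exactly when $c(g)\in A^{-1}g$. This has probability $|A|/|LA|$, since $c(g)$ is uniform on $(LA)^{-1}g$. The number $|F_n\cap W|$ depends on at most $|LA||F_n|$ labels, and the label of $c$ affects only points of $LAc$. By Lemma 2.1 with $q_n=|LA|$, almost every labelling works. ∎

### 2.4. Topological entropy for non-compact subsets

Following [1, 23], for $Y\subset X$ let
$$M(Y,\varepsilon,N,s,\mathcal F)=\inf\sum_l e^{-s|F_{m_l}|},$$
where the infimum is over finite or countable covers of $Y$ by balls $B_{F_{m_l}}(z_l,\varepsilon)$ with all $m_l\ge N$. This quantity is non-decreasing in $N$. Put
$$h^B_{top}(Y,\varepsilon,\mathcal F)=\inf\Big\{s>0\ \Big|\ \lim_{N\to\infty}M(Y,\varepsilon,N,s,\mathcal F)=0\Big\}.$$
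The *Bowen entropy* $h^B_{top}(Y,\mathcal F)$ is the limit of these numbers as $\varepsilon\to0$, which is also their supremum.

### 2.5. Specification

The system has the *specification property* [6] if for each $\tau>0$ there is $L\in F(G)$ with the following property. Given finitely many finite sets $T_i\subset G$ with $LT_i\cap T_j=\emptyset$ for $i\ne j$, and points $x_i\in X$, some $y\in X$ satisfies
$$\rho(gy,gx_i)\le\tau\quad\text{for all } i \text{ and all } g\in T_i. \tag{2.1}$$
Enlarging $L$, we assume $e\in L=L^{-1}$. Each inequality in (2.1) is a closed condition on $y$. By compactness, the property therefore extends to infinite $L$-apart families of possibly infinite sets.

### 2.6. Metric entropy

For a finite Borel partition $\beta$, let $\beta(x)$ be the atom containing $x$, and let $\partial\beta$ be the union of the boundaries of the atoms. Put $\beta_F=\bigvee_{g\in F}g^{-1}\beta$. The entropy $H_\sigma(\beta)=-\sum_{B\in\beta}\sigma(B)\log\sigma(B)$ is concave in $\sigma\in M(X)$. For $\mu\in M(X,G)$,
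$$h_\mu(\beta,G)=\lim_{n\to\infty}\frac{H_\mu(\beta_{F_n})}{|F_n|},\qquad h_\mu(X,G)=\sup_\beta h_\mu(\beta,G).$$
If $\mu=\int\nu\,d\lambda(\nu)$ is the ergodic decomposition of $\mu$, then (see [10, 15])
$$h_\mu(X,G)=\int h_\nu(X,G)\,d\lambda(\nu). \tag{2.2}$$

Shearer's inequality (see [7]) states that $pH_\sigma(\beta_F)\le\sum_lH_\sigma(\beta_{S_l})$ whenever each element of $F$ lies in at least $p$ of the finite sets $S_l$. For $S\in F(G)$, the sets $Sg$ with $g\in S^{-1}F$ cover each element of $F$ exactly $|S|$ times. Hence, by concavity, every $\sigma\in M(X)$ satisfies
$$|S|\,H_\sigma(\beta_F)\le\sum_{g\in S^{-1}F}H_{g\sigma}(\beta_S)\le|S^{-1}F|\,H_{\bar\sigma}(\beta_S),\qquad\bar\sigma=\frac1{|S^{-1}F|}\sum_{g\in S^{-1}F}g\sigma. \tag{2.3}$$
Taking $\sigma=\mu\in M(X,G)$ and $F=F_n$, and letting $n\to\infty$, gives the infimum rule:
$$|S|\,h_\mu(\beta,G)\le H_\mu(\beta_S)\quad\text{for every }S\in F(G). \tag{2.4}$$

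### 2.7. Separated sets

A set $\Gamma\subset X$ is *$(F,\varepsilon)$-separated* if any distinct $x,y\in\Gamma$ satisfy $\rho(gx,gy)>\varepsilon$ for some $g\in F$. It is *$(\delta,F,\varepsilon)$-separated* if they do so for at least $\delta|F|$ elements $g\in F$. For $C\subset M(X)$ put $X_{F,C}=\{x\mid\mathcal E_F(x)\in C\}$. Let $N(C;F,\varepsilon)$ and $N(C;\delta,F,\varepsilon)$ be the largest cardinalities of subsets of $X_{F,C}$ of these two kinds.

**Lemma 2.3.** *Let $\{K_n\}$ be any Følner sequence and let $\mu\in M(X,G)$. Suppose that $\operatorname{diam}\beta\le\varepsilon$, $\mu(\partial\beta)=0$ and $a>h_\mu(\beta,G)$. Then $\mu$ has a neighborhood $C\subset M(X)$ such that $N(C;K_n,\varepsilon)\le e^{a|K_n|}$ for all large $n$.*

*Proof.* Choose $a'<a$ and $S\in F(G)$ with $H_\mu(\beta_S)<a'|S|$. Since $\mu(\partial\beta_S)=0$, there is $r>0$ such that $H_\nu(\beta_S)<a'|S|$ for all $\nu\in\mathcal B(\mu,2r)$. Take $C=\mathcal B(\mu,r)$.

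Let $\sigma$ be uniform on a non-empty $(K_n,\varepsilon)$-separated set $\Gamma\subset X_{K_n,C}$. Each atom of $\beta_{K_n}$ contains at most one point of $\Gamma$, so $H_\sigma(\beta_{K_n})=\log|\Gamma|$.

Apply (2.3) with $F=K_n$. The measure $\bar\sigma$ is the average of $\mathcal E_{S^{-1}K_n}(x)$ over $x\in\Gamma$. By the Følner property, $D(\mathcal E_{S^{-1}K_n}(x),\mathcal E_{K_n}(x))\to0$ uniformly in $x$. So for large $n$, independently of $\Gamma$, we have $\bar\sigma\in\mathcal B(\mu,2r)$ and
$$\log|\Gamma|\le a'|S^{-1}K_n|\le a|K_n|.\qquad∎$$

## 3. Uniform separation property

A Følner sequence $\{K_n\}$ is *tempered* if $|\bigcup_{k<n}K_k^{-1}K_n|=O(|K_n|)$. Such sequences always exist [12].

**Definition 3.1** ([17, 18]). The system has the *uniform separation property* if, given a tempered Følner sequence $\{K_n\}$ and $\eta>0$, there are $\delta^*,\varepsilon^*>0$ such that every $\nu\in E(X,G)$ and every neighborhood $C$ of $\nu$ satisfy
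$$N(C;\delta^*,K_n,\varepsilon^*)\ge e^{|K_n|(h_\nu(X,G)-\eta)}\quad\text{for all large }n.$$

For $\mu\in M(X,G)$, $S\in F(G)$ and $\varepsilon>0$, define
$$I_\mu(S,\varepsilon)=\int-\log\mu(B_S(x,\varepsilon))\,d\mu(x).$$
The function $x\mapsto\mu(B_S(x,\varepsilon))$ is lower semicontinuous, and it is positive on the compact set $\operatorname{supp}\mu$. So the integrand is bounded on $\operatorname{supp}\mu$.

The next lemma holds for every system. Its point is that $\varepsilon$ depends on neither $\mu$ nor $S$.

**Lemma 3.2.** *Given $r,\eta>0$, there is $\varepsilon>0$ such that every $\mu\in M(X,G)$ admits a finite Borel partition $\beta$ with $\operatorname{diam}\beta\le4r$, $\mu(\partial\beta)=0$ and*
$$H_\mu(\beta_S)\le I_\mu(S,\varepsilon)+2\eta|S|\quad\text{for every }S\in F(G).$$

*Proof.* Cover $X$ by open balls $B(a_1,r),\dots,B(a_m,r)$. Choose $\theta\in(0,1)$ with $m\theta\le\eta$, and then $\varepsilon>0$ with $(2m\varepsilon/r)\log(1/\theta)\le\eta$. Put
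$$Z_t=\{x\mid|\rho(x,a_i)-t|\le\varepsilon\text{ for some }i\}.$$
By Fubini's theorem, $\int_r^{2r}\mu(Z_t)\,dt\le2m\varepsilon$. For all but countably many $t$, the spheres $\{x\mid\rho(x,a_i)=t\}$ are $\mu$-null. So we can fix $t\in(r,2r)$ with null spheres and $\mu(Z_t)\le2m\varepsilon/r$.

Let $\beta$ consist of the sets $B(a_i,t)\setminus\bigcup_{j<i}B(a_j,t)$. Then $\operatorname{diam}\beta\le4r$ and $\mu(\partial\beta)=0$. Also, $\beta(x)=\beta(y)$ whenever $x\notin Z_t$ and $\rho(x,y)<\varepsilon$.

Given $S$, put
$$d(x,y)=|\{g\in S\mid\beta(gx)\ne\beta(gy)\}|,\qquad J(x)=|\{g\in S\mid gx\in Z_t\}|.$$
If $y\in B_S(x,\varepsilon)$, then $d(x,y)\le J(x)$. Therefore
$$\int\frac{\theta^{J(x)}\mu(B_S(x,\varepsilon))}{\mu(\beta_S(x))}\,d\mu(x)\le\iint\frac{\theta^{d(x,y)}}{\mu(\beta_S(x))}\,d\mu(x)\,d\mu(y)\le(1+m\theta)^{|S|}\le e^{\eta|S|}.$$
To see the middle inequality, fix $y$. The inner integral is the sum of $\theta^{d(\cdot,y)}$ over the atoms of $\beta_S$ of positive measure. The corresponding sum over all words in $\{1,\dots,m\}^S$ equals $(1+(m-1)\theta)^{|S|}$.

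By invariance, $\int J\,d\mu=|S|\mu(Z_t)$. Jensen's inequality for the logarithm now gives
$$H_\mu(\beta_S)-I_\mu(S,\varepsilon)-|S|\mu(Z_t)\log(1/\theta)\le\eta|S|.$$
Since $\mu(Z_t)\log(1/\theta)\le\eta$, the lemma follows. ∎

**Proposition 3.3.** *Assume uniform separation. For every $\eta>0$ there is $\varepsilon>0$ such that*
$$h_\mu(X,G)\le\frac{I_\mu(S,\varepsilon)}{|S|}+3\eta\quad\text{for all }\mu\in M(X,G)\text{ and }S\in F(G).$$

*Proof.* Take $\{K_n\}$, $\delta^*$ and $\varepsilon^*$ as in Definition 3.1. Take $\varepsilon$ from Lemma 3.2 with $r=\varepsilon^*/4$. Given $\mu$, let $\beta$ be the partition from that lemma and let $\mu=\int\nu\,d\lambda(\nu)$ be the ergodic decomposition.

For $\lambda$-almost every $\nu$ we have $\nu(\partial\beta)=0$, so Lemma 2.3 applies to $\nu$. As $N(C;\delta^*,K_n,\varepsilon^*)\le N(C;K_n,\varepsilon^*)$, comparison with Definition 3.1 gives $h_\nu(X,G)\le h_\nu(\beta,G)+\eta$. By (2.2), (2.4), concavity and Lemma 3.2,
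$$h_\mu(X,G)\le\int\frac{H_\nu(\beta_S)}{|S|}\,d\lambda(\nu)+\eta\le\frac{H_\mu(\beta_S)}{|S|}+\eta\le\frac{I_\mu(S,\varepsilon)}{|S|}+3\eta.\qquad∎$$

## 4. Upper bound for $h^B_{top}(G_K(\mathcal F),\mathcal F)$

**Theorem 4.1.** *If $\mu\in K\subset M(X,G)$, then $h^B_{top}(G_K(\mathcal F),\mathcal F)\le h_\mu(X,G)$.*

*Proof.* Given $\varepsilon>0$, let $\beta$ be any finite Borel partition with $\operatorname{diam}\beta\le\varepsilon$ and $\mu(\partial\beta)=0$. Lemma 3.2 provides one. Let $s>a>h_\mu(\beta,G)$, and take $C$ from Lemma 2.3 applied to $\mathcal F$.

For large $n$, the balls $B_{F_n}(x,2\varepsilon)$ centered on a maximal $(F_n,\varepsilon)$-separated subset of $X_{F_n,C}$ cover $X_{F_n,C}$, and there are at most $e^{a|F_n|}$ of them. Each point of $G_K(\mathcal F)$ lies in $X_{F_n,C}$ for infinitely many $n$. So for large $N$,
$$M(G_K(\mathcal F),2\varepsilon,N,s,\mathcal F)\le\sum_{n\ge N}e^{-(s-a)|F_n|},$$
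which tends to $0$ by (1.1). Thus
$$h^B_{top}(G_K(\mathcal F),2\varepsilon,\mathcal F)\le h_\mu(\beta,G)\le h_\mu(X,G). \tag{4.1}$$
Let $\varepsilon\to0$. ∎

## 5. Lower bound for $h^B_{top}(G_K(\mathcal F),\mathcal F)$

**Theorem 5.1.** *Assume specification, and let $K\subset M(X,G)$ be non-empty, closed and connected. Suppose that $\varepsilon>0$ and $h\ge0$ satisfy*
$$I_\mu(S,\varepsilon)\ge h|S|\quad\text{for all }\mu\in K\text{ and }S\in F(G). \tag{5.1}$$
*Then $G_K(\mathcal F)\ne\emptyset$ and $h^B_{top}(G_K(\mathcal F),\mathcal F)\ge h$.*

We construct a random point of $X$. Its typical values form a set $Y_K\subset G_K(\mathcal F)$ of entropy at least $h$.

### 5.1. Construction of $Y_K$

**Measures.** Fix a base point in $K$. Since $K$ is compact and connected, for each $j$ it contains a finite $1/j$-dense chain that starts and ends at the base point and has steps shorter than $1/j$. Concatenating these chains gives a sequence $\{\alpha_k\}_{k\ge1}\subset K$ whose set of limit points is $K$, with $D(\alpha_k,\alpha_{k+1})\to0$.

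**Bricks.** Put $\tau_k=2^{-k-2}\varepsilon$, and let $L_k$ be the specification set for $\tau_k$. By the Følner property, choose $A_k\in F(G)$ with $|A_k|/|L_kA_k|>1-1/k$. Lemma 2.2 gives an $L_k$-apart family with union $W_k$. We call its members the *bricks of level $k$*.

Choose a non-decreasing sequence $\{b_k\}$ such that every non-empty subset $S$ of a brick of level $k$ satisfies
$$|S|\le b_k,\qquad 0\le-\log\alpha_k(B_S(x,\varepsilon))\le b_k\quad\text{for }x\in\operatorname{supp}\alpha_k. \tag{5.2}$$
This is possible because $S\subset A_kc$ implies $\alpha_k(B_S(x,\varepsilon))\ge\alpha_k(B_{A_k}(cx,\varepsilon))$, and $cx\in\operatorname{supp}\alpha_k$.

Define $0=n_0<n_1<\cdots$ inductively. Given $n_{k-1}$, put $R_{k-1}=\bigcup_{1\le n\le n_{k-1}}F_n$. Call a brick $T$ of level $k$ *free* if $L_kT\cap R_{k-1}=\emptyset$, and let $U_k$ be the union of the free bricks of level $k$. Only finitely many bricks of level $k$ meet $L_kR_{k-1}$, so $W_k\setminus U_k$ is finite. We can therefore choose $n_k>n_{k-1}$ such that, for all $n>n_k$,
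$$|F_n\cap U_k\cap W_{k+1}|\ge(1-2/k)|F_n|,\qquad|F_n|\ge k\,b_{k+1}^3\log n. \tag{5.3}$$

Let $\Lambda$ be the set of pairs $i=(k,T)$, where $T$ is a free brick of level $k$. For such a pair put $\mu_i=\alpha_k$.

For $n>n_1$, define $k=k(n)$ by $n_k<n\le n_{k+1}$, and put $F_n'=F_n\cap U_k\cap W_{k+1}$. Assign each $g\in F_n'$ to the free brick of level $k+1$ containing it, if there is one. Otherwise assign it to the free brick of level $k$ containing it. Let $S_{n,i}$ be the set of points assigned to $i$, and let $\Lambda_n=\{i\mid S_{n,i}\ne\emptyset\}$. Then
$$F_n'=\bigsqcup_{i\in\Lambda_n}S_{n,i},\qquad\frac{|F_n'|}{|F_n|}\to1,\qquad\mu_i\in\{\alpha_{k(n)},\alpha_{k(n)+1}\}\ \text{ for }i\in\Lambda_n. \tag{5.4}$$

**The random point.** All the sets above are now fixed. Let
$$\Omega=\prod_{i\in\Lambda}\operatorname{supp}\mu_i,\qquad\mathbb P=\bigotimes_{i\in\Lambda}\mu_i.$$
The free bricks of level $k$, together with $V_k=G\setminus L_kU_k$, form an $L_k$-apart family. Moreover,
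$$R_{k-1}\cup(W_k\setminus U_k)\subset V_k. \tag{5.5}$$
Given $\omega=(x_i)\in\Omega$, start from any $y_0\in X$. By specification, choose $y_1,y_2,\dots$ successively so that
$$\begin{aligned}\rho(gy_k,gx_i)&\le\tau_k&&\text{for }i=(k,T)\in\Lambda,\ g\in T,\\ \rho(gy_k,gy_{k-1})&\le\tau_k&&\text{for }g\in V_k.\end{aligned}$$
Let $y(\omega)$ be a limit point of $\{y_k\}$. We will not need $y(\omega)$ to depend measurably on $\omega$.

**Lemma 5.2.** *For $n>n_1$ and $i\in\Lambda_n$ we have $\rho_{S_{n,i}}(y(\omega),x_i)\le2\tau_{k(n)}\le\varepsilon/4$.*

*Proof.* Let $k=k(n)$ and $g\in S_{n,i}$. By (5.5), $g\in R_{k+1}\subset V_j$ for all $j\ge k+2$. Hence $\rho(gy(\omega),gy_{k+1})\le\sum_{j\ge k+2}\tau_j$.

If $i$ has level $k+1$, then $\rho(gy_{k+1},gx_i)\le\tau_{k+1}$. If $i$ has level $k$, then $g\in W_{k+1}\setminus U_{k+1}\subset V_{k+1}$, so $\rho(gy_{k+1},gx_i)\le\tau_{k+1}+\tau_k$. In both cases the total is at most $\sum_{j\ge k}\tau_j=2\tau_k$. ∎

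### 5.2. Limit measures and entropy of $Y_K$

For $\omega=(x_i)\in\Omega$ and $n>n_1$, define the box
$$Q_n(\omega)=\{(x_i')\in\Omega\mid x_i'\in B_{S_{n,i}}(x_i,\varepsilon)\text{ for all }i\in\Lambda_n\}.$$

**Lemma 5.3.** *There is a Borel set $\Omega_0\subset\Omega$ of full measure such that every $\omega\in\Omega_0$ satisfies*
$$y(\omega)\in G_K(\mathcal F)\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{-\log\mathbb P(Q_n(\omega))}{|F_n|}\ge h.$$

*Proof.* Fix $\varphi\in\{\varphi_j\}$ and put
$$\xi_n=\sum_{i\in\Lambda_n}\sum_{g\in S_{n,i}}\varphi(gx_i),\qquad\zeta_n=-\log\mathbb P(Q_n(\omega))=\sum_{i\in\Lambda_n}-\log\mu_i(B_{S_{n,i}}(x_i,\varepsilon)).$$
Each is a sum of at most $|F_n|$ independent terms, indexed by $i$. By (5.2) these terms lie in $[0,b_{k(n)+1}]$. By (5.3), Lemma 2.1 applies to both sums with $q_n=b_{k(n)+1}$.

By (5.1),
$$\mathbb E\zeta_n=\sum_{i\in\Lambda_n}I_{\mu_i}(S_{n,i},\varepsilon)\ge h|F_n'|.$$
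Together with (5.4), this gives the second assertion almost surely.

By invariance of $\mu_i$, we have $\mathbb E\xi_n=\sum_{i\in\Lambda_n}|S_{n,i}|\langle\varphi,\mu_i\rangle$. Hence, almost surely,
$$\langle\varphi,\mathcal E_{F_n}(y(\omega))\rangle=\frac{\xi_n}{|F_n|}+o(1)=\frac{\mathbb E\xi_n}{|F_n|}+o(1)=\langle\varphi,\alpha_{k(n)}\rangle+o(1).$$
The first equality uses Lemma 5.2, (5.4) and the uniform continuity of $\varphi$. The second is Lemma 2.1. The third uses (5.4) and $D(\alpha_k,\alpha_{k+1})\to0$.

There are countably many $\varphi_j$, so almost surely $D(\mathcal E_{F_n}(y(\omega)),\alpha_{k(n)})\to0$. Since $k(n)$ is non-decreasing and takes every positive integer value, $V(y(\omega),\mathcal F)=K$. ∎

Put $Y_K=\{y(\omega)\mid\omega\in\Omega_0\}$. It is a non-empty subset of $G_K(\mathcal F)$, so the next proposition completes the proof of Theorem 5.1.

**Proposition 5.4.** *We have $h^B_{top}(Y_K,\varepsilon/4,\mathcal F)\ge h$.*

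*Proof.* We may assume $h>0$. Let $0<s<h$. By Lemma 5.3 there is $N>n_1$ such that
$$\Omega'=\{\omega\in\Omega_0\mid\mathbb P(Q_n(\omega))\le e^{-s|F_n|}\text{ for all }n\ge N\}$$
has positive measure. Take a finite or countable cover of $Y_K$ by balls $B_l=B_{F_{m_l}}(z_l,\varepsilon/4)$ with $m_l\ge N$. Discard the balls that miss $y(\Omega')$. For each remaining ball choose $\omega_l\in\Omega'$ with $y(\omega_l)\in B_l$.

If $y(\omega)\in B_l$, then $\rho_{F_{m_l}}(y(\omega),y(\omega_l))<\varepsilon/2$. Lemma 5.2, applied to both $\omega$ and $\omega_l$, then gives $\omega\in Q_{m_l}(\omega_l)$. So these boxes cover $\Omega'$, and
$$\sum_le^{-s|F_{m_l}|}\ge\sum_l\mathbb P(Q_{m_l}(\omega_l))\ge\mathbb P(\Omega').$$
Thus $M(Y_K,\varepsilon/4,N,s,\mathcal F)\ge\mathbb P(\Omega')>0$. As $s\in(0,h)$ was arbitrary, the proposition follows. ∎

*Proof of Theorem 1.1.* Let $h_K=\inf\{h_\mu(X,G)\mid\mu\in K\}$, which is finite by Proposition 3.3. Theorem 4.1 gives $h^B_{top}(G_K(\mathcal F),\mathcal F)\le h_K$. Given $\eta>0$, Proposition 3.3 provides $\varepsilon$ for which (5.1) holds with $h=\max\{h_K-3\eta,0\}$. Theorem 5.1 then gives $h^B_{top}(G_K(\mathcal F),\mathcal F)\ge h_K-3\eta$. Let $\eta\to0$. ∎

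*Remark 5.5.* If uniform separation is dropped from Theorem 1.1, the same proof gives
$$h^B_{top}(G_K(\mathcal F),\mathcal F)=\sup_{\varepsilon>0}\ \inf_{\mu\in K}\ \inf_{S\in F(G)}\frac{I_\mu(S,\varepsilon)}{|S|}.$$
The inequality $\ge$ is Theorem 5.1. For $\le$, combine (4.1), (2.4) and Lemma 3.2. A formula of similar shape for the metric mean dimension of saturated sets of $\mathbb Z$-actions appears in [11, Theorem 1.2].
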